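\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theor}{Theorem}[section]
\newtheorem{Lem}[Theor]{Lemma}
\newtheorem{Prop}[Theor]{Proposition}
\newtheorem{Corol}[Theor]{Corollary}
\theoremstyle{definition}
\newtheorem{Defin}[Theor]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hh}{\widehat{\mathbb{H}}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Reconstruction and local rigidity of geometric distribution functions and depth in Hilbert spaces}
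\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probability measure on $\R^d$ is obtained from its geometric (or spatial) cdf by applying an explicit linear operator $\LL_d$. We show that in any separable Hilbert space, $\LL_d$ maps the $d$-dimensional sections of the geometric cdf to probability measures that converge to the underlying law, with an error that is optimal up to a factor $2$. We then prove that in infinite dimension very little of the geometric cdf is needed. An arbitrary probability measure is determined by its geometric cdf on any piece of hypersurface, and codimension one is optimal. It is also determined by the direction of its geometric cdf on any ball, and by its geometric depth on any ball, the only exception in the last case being the exchange of the weights of a two-point law. Finally, among laws satisfying a mild condition at the median, the values of the depth are superfluous: the ordering that it induces on any ball determines the law. All these local statements are false in finite dimension.
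\end{abstract}

\section{Introduction}\label{sec:Intro}

A notion of multivariate cdf, quantile or depth can support universally consistent inference only if it distinguishes any two probability measures. When it does, one would like to know how the measure is recovered, and how much of the cdf or depth is needed to do so. This paper studies these questions for the geometric cdf and quantiles of \cite{Cha1996} and the geometric depth of \cite{VarZha2000}. These concepts require no moments and make sense for functional data; see \cite{ChaCha2014}.

\begin{Defin}
Let $P$ be a Borel probability measure on a real separable Hilbert space $\HH$, and let $Z$ have law $P$. For $x\in\HH$, put
$$
h_P(x)=\E\big[\|x-Z\|-\|Z\|\big],\qquad
F_P(x)=\E\bigg[\frac{x-Z}{\|x-Z\|}\,\I[Z\neq x]\bigg],\qquad
D_P(x)=1-\|F_P(x)\|.
$$
We call $F_P$ the \emph{geometric cdf} and $D_P$ the \emph{geometric depth} of $P$. For $\beta\in[0,1)$ and a unit vector $u$, the minimisers of $h_P-\ps{\beta u}{\cdot}$ are the \emph{geometric quantiles} of order $\beta$ in direction $u$. Those of order $0$ are the \emph{medians}.
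\end{Defin}

Koltchinskii \cite{Kol1997} proved that $F_P$ determines $P$ when $\HH=\R^d$. Konen \cite[Theorem 3.2]{Konen} made this explicit: every Borel probability measure on $\R^d$, $d\geq1$, satisfies
\begin{equation}\label{eq:Konen}
P=\LL_d(F_P),\qquad \LL_d=\gamma_d\,(-\Delta)^{\frac{d-1}{2}}\,\nabla\cdot\ ,\qquad
\gamma_d^{-1}=2^d\pi^{\frac{d-1}{2}}\Gamma\Big(\frac{d+1}{2}\Big),
\end{equation}
in the sense of tempered distributions. Section 7 of \cite{Konen} asks what becomes of $\LL_d$ as $d\to\infty$, whether $F_P$ determines $P$ in infinite dimension, and whether the depth alone does. Gonz\'alez-Sanz and Konen \cite{GSK} recently settled the last two questions in Hilbert spaces: each of $F_P$, the quantile map and $D_P$ characterises $P$ (see also the account in \cite{GYK}). To our knowledge this is the strongest available result. It compares two measures through their cdf's, or their depths, on the whole space.

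In Section \ref{sec:Reconstruction} we extend \eqref{eq:Konen} to every separable Hilbert space. Our main results, in Sections \ref{sec:Local} and \ref{sec:Depth}, show that in infinite dimension the whole space can be replaced by an arbitrary open ball $\Om$, however small and wherever located, and that most of the information in $\Om$ can then be discarded as well. Each of the following determines $P$:
\begin{enumerate}
\item[(a)] the values of $F_P$ on a hypersurface that disconnects $\Om$ (Theorem \ref{TheorSurface});
\item[(b)] the direction of $F_P$ on $\Om$ (Theorem \ref{TheorSign});
\item[(c)] the values of $D_P$ on $\Om$, up to one explicit two-point exception (Theorem \ref{TheorDepth});
\item[(d)] the ordering induced by $D_P$ on $\Om$, among laws that are regular at their median (Theorem \ref{TheorOrder}).
\end{enumerate}
Statements (a)--(c) make no assumption on the measures. Statement (d) appears to be new even for $\Om=\HH$. Section \ref{sec:Final} shows that the Euclidean norm cannot be replaced by an arbitrary smooth one. All proofs are given in the Appendix.

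Several ingredients come from earlier work. The identification of a measure from the potential $\int\|x-z\|^p\,dP(z)$ was studied by Gorin and Koldobskii \cite{GorKol}. Koldobskii \cite{Kold1991} solved that problem in Hilbert spaces through the Fourier transforms of finite-dimensional restrictions. Theorem \ref{TheorReconstruction} is a probabilistic, moment-free form of his idea, to which we add the exact law of the approximants and the error bound. Probing a function along an orthonormal sequence is a classical device, going back to P.~L\'evy's infinite-dimensional Laplacian. Extension to a half-space is used in \cite[Section 5]{Konen}, following \cite{CafSil}. Finally, a convex function bounded from below is determined up to a constant by its slope \cite{BCD,PSV}. This principle underlies (c), although it does not apply directly when there are atoms.

\subsection*{Notation}
All measures are Borel. We identify $\HH$ with the hyperplane $\HH\times\{0\}$ of $\Hh=\HH\times\R$, write points of $\Hh$ as $X=(x,t)$, and put $e_0=(0,1)$ and $\UU=\HH\times(0,\infty)$. When $\dim\HH=\infty$, we fix an orthonormal basis $(e_n)_{n\geq1}$ of $\HH$. We write $\xi\otimes\xi'$ for the operator $\ps{\xi'}{\cdot}\,\xi$, $\|\cdot\|_1$ for the trace norm, and $\partial_\xi$ for the derivative in the direction $\xi$. Two vectors are \emph{parallel} if they are linearly dependent.

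\section{General PDE reconstruction}\label{sec:Reconstruction}

Let $E\subset\HH$ be a subspace of finite dimension $d\geq1$, and let $\pi_E$ be the orthogonal projection onto $E$. The section $\pi_EF_P|_E$ is a bounded vector field on $E\simeq\R^d$, so $\LL_d$ can be applied to it. The result turns out to be a probability measure. To measure its distance to $P$, we use
$$
\WW(P,Q)=\inf\big\{\E[\min(1,\|Z-Z'\|)] : Z\sim P,\ Z'\sim Q\big\},
$$
which metrises weak convergence.

\begin{Theor}\label{TheorReconstruction}
Let $P$ be a probability measure on a separable Hilbert space $\HH$, and let $Z\sim P$. Let $T$ be independent of $Z$, with density proportional to $(1+\|y\|^2)^{-d-1/2}$ on $E$. Then
$$
P_E:=\LL_d\big(\pi_EF_P|_E\big)\quad\text{is the law of}\quad \pi_EZ+\|Z-\pi_EZ\|\,T,
$$
and $\WW(P_E,P)\leq 2\,\WW(Q,P)$ for every probability measure $Q$ on $E$. In particular, if $\dim\HH=\infty$ and $E_d={\rm span}(e_1,\ldots,e_d)$, then
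\begin{equation}\label{eq:Limit}
P=\lim_{d\to\infty}\LL_d\big(\pi_{E_d}F_P|_{E_d}\big)\qquad\text{weakly}.
\end{equation}
\end{Theor}

For $E=\HH=\R^d$ this is \eqref{eq:Konen}. Formula \eqref{eq:Limit} is the linear reconstruction in infinite dimension asked for in \cite[Section 7]{Konen}.

The theorem also answers a question raised after Proposition 5.5 of \cite{Konen}. There, a law carried by a subspace $E$ of even dimension $k$ is recovered from the derivatives of order $k$ of $F_P$ near $E$, and odd $k$ is left open. Let $u$ be a unit vector orthogonal to $E$, and apply Theorem \ref{TheorReconstruction} to the law of $Z-\ve u$. This shows that $\LL_k(\pi_EF_P(\cdot+\ve u)|_E)$ is the law of $Z+\ve T$, which tends to $P$ as $\ve\downarrow0$. For odd $k$, $\LL_k$ is a local differential operator of order $k$, as required.

\section{Local characterisation}\label{sec:Local}

In this section and the next, $\HH$ is separable and \emph{infinite-dimensional}, and $\Om\subset\HH$ is an arbitrary non-empty open ball. Consider the extension of $h_P$ to $\Hh$,
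$$
H_P(X)=\E\big[\|X-Z\|-\|Z\|\big]=\E\Big[\sqrt{\|x-Z\|^2+t^2}-\|Z\|\Big].
$$
It is real-analytic on $\UU$, however singular $P$ may be. For large $n$ the vector $e_n$ is almost orthogonal to $x-Z$, so it behaves like the extra direction $e_0$. Indeed, by Lemma \ref{LemLift},
$$
\nabla_xH_P(x,t)=\mathop{\text{weak-lim}}_{n\to\infty}F_P(x+te_n),\qquad
\partial_tH_P(x,t)=\lim_{n\to\infty}\ps{F_P(x+te_n)}{e_n}.
$$
Hence $P$ can be reconstructed linearly from $F_P|_\Om$: compute $\nabla H_P$ on an open subset of $\UU$, continue it analytically, let $t\downarrow0$, and apply \eqref{eq:Limit}. The next three theorems show that far less than $F_P|_\Om$ is needed.

\begin{Theor}\label{TheorSurface}
Let $P$ and $Q$ be probability measures on $\HH$, and let $S$ be a closed set such that $\Om\setminus S$ is disconnected. If $F_P=F_Q$ on $S$, then $P=Q$.
\end{Theor}

No smoothness of $S$ is required. Codimension one is optimal: the laws $\frac12(\delta_{e_1}+\delta_{-e_1})$ and $\frac12(\delta_{e_2}+\delta_{-e_2})$ both have geometric cdf $x/\sqrt{1+\|x\|^2}$ on $\{e_1,e_2\}^\perp$. Taking for $S$ a quantile contour gives the following.

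\begin{Corol}\label{CorolQuantile}
Fix $\beta\in(0,1)$. If two non-atomic probability measures on $\HH$ have, in every direction, the same geometric quantiles of order $\beta$, then they are equal.
\end{Corol}

We now split $F_P$ into its direction and its norm. Either part is enough.

\begin{Theor}\label{TheorSign}
Let $P$ and $Q$ be probability measures on $\HH$. If $F_P(x)$ and $F_Q(x)$ are parallel for all $x\in\Om$, then $P=Q$.
\end{Theor}

\begin{Theor}\label{TheorDepth}
Let $P$ and $Q$ be probability measures on $\HH$. Then $D_P=D_Q$ on $\Om$ if and only if either $P=Q$, or
\begin{equation}\label{eq:Swap}
P=p\,\delta_a+(1-p)\,\delta_b\qquad\text{and}\qquad Q=(1-p)\,\delta_a+p\,\delta_b
\end{equation}
for some $p\in[0,1]$ and some $a,b\in\HH\setminus\Om$.
\end{Theor}

These three theorems fail in $\R^d$ for every $d\geq1$. Spherically symmetric laws all have parallel geometric cdf's. Next, let $P$ be the standard Cauchy law on $\R^d$ and $\varphi\neq0$ a smooth function with compact support. The function $f=\gamma_d(-\Delta)^{(d+1)/2}\varphi$ has integral zero and is $O((1+\|x\|)^{-d-1})$. So $Q=P+\ve f\,dx$ is a probability measure for small $\ve$. Taking Fourier transforms gives $F_Q=F_P-\ve\nabla\varphi$, which equals $F_P$ outside the support of $\varphi$.

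\section{Depth regions}\label{sec:Depth}

Depth-based rank procedures do not use the values of $D_P$. They use only the centre-outward ordering, that is, the family of regions $\{D_P\geq\alpha\}$ without their labels $\alpha$. In $\R^d$ this family does not determine $P$, as spherically symmetric laws show \cite[Section 6.2]{Konen}. In infinite dimension the situation is different.

\begin{Defin}
A probability measure $P$ on $\HH$ is \emph{regular at its median} if it is not carried by a line and its (then unique) median $m$ satisfies $\E[\|Z-m\|^{-1}]<\infty$.
\end{Defin}

This is the usual condition ensuring that $h_P$ has a non-degenerate Hessian at $m$. It places no restriction on the tails. It holds as soon as one two-dimensional projection of $P$ has a bounded density. It also holds for the empirical measure of a non-collinear sample whose median is not a data point.

\begin{Theor}\label{TheorOrder}
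Let $P$ and $Q$ be probability measures on $\HH$ that are regular at their medians. Assume that
\begin{equation}\label{eq:Order}
D_P(x)>D_P(x')\ \Longrightarrow\ D_Q(x)\geq D_Q(x'),\qquad\forall\ x,x'\in\Om.
\end{equation}
Then $P=Q$. In particular, $P=Q$ if the two laws have the same collection of depth regions.
\end{Theor}

The proof first shows that $\|\nabla H_Q\|^2=\Phi(\|\nabla H_P\|^2)$ on $\UU$ for some unknown function $\Phi$. The normalised Hessians of $H_P$ and $H_Q$ then obey Riccati equations which differ, essentially, by a rank-one term containing $\Phi''$. A trace identity eliminates this term. What remains is a contraction in trace norm along the gradient lines leaving the median, and this forces $\Phi$ to be linear.

Some assumption is necessary in Theorem \ref{TheorOrder}. For $P=p\,\delta_a+(1-p)\,\delta_b$ and $x\notin\{a,b\}$,
\begin{equation}\label{eq:TwoPoint}
\|F_P(x)\|^2=1-2p(1-p)\bigg(1-\frac{\ps{x-a}{x-b}}{\|x-a\|\,\|x-b\|}\bigg),
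\end{equation}
so all $p\in(0,1)$ give the same ordering away from $a$ and $b$.

\section{Final comments}\label{sec:Final}

Theorems \ref{TheorSurface}, \ref{TheorSign} and \ref{TheorDepth} cover all probability measures, but Theorem \ref{TheorOrder} does not. We expect that, without any regularity assumption, two distinct laws can induce the same ordering on a ball only if each is carried by at most two points. We have not been able to prove this. Our contraction argument needs the normalised Hessian to have a non-degenerate limit at the median.

The question in \cite[Section 7]{Konen} is posed for Banach spaces. For a norm that is G\^ateaux differentiable away from $0$, the geometric cdf is defined by replacing $(x-Z)/\|x-Z\|$ with the derivative of the norm at $x-Z$. In this generality even the global characterisation fails. The obstruction is familiar from the theory of potentials: the Fourier transform of a norm may vanish on an open set.

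\begin{Prop}\label{PropBanach}
Let $\dim\HH=\infty$ and $\ve\in(0,1)$. There is a norm $\|\cdot\|_*$ on $\HH$, G\^ateaux differentiable away from $0$, with $(1-\ve)\|\cdot\|\leq\|\cdot\|_*\leq\|\cdot\|$, for which two distinct probability measures have the same geometric cdf.
\end{Prop}

\appendix
\section*{Appendices}

\section{Background material}\label{App:Background}

Apart from \eqref{eq:Konen} and textbook facts, we use two results.

\smallskip\noindent\emph{Ekeland's principle} \cite{Ekeland}. If $f$ is continuous and bounded from above on a Banach space, there are points $X_n$ with $f(X_n)\to\sup f$ and $f\leq f(X_n)+\|\cdot-X_n\|/n$.

\smallskip\noindent\emph{The Sard--Smale theorem} \cite{Smale}, in the following special case. A smooth Fredholm map of negative index from a second countable Banach manifold to a Banach space has meagre image.

\subsection*{Convexity}
The function $H_P$ is convex, $1$-Lipschitz, even in $t$ and strictly increasing in $|t|$. It satisfies
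$$
\|X\|-2\,\E[\min(\|X\|,\|Z\|)]\leq H_P(X)\leq\|X\|,
$$
so $H_P(X)/\|X\|\to1$ as $\|X\|\to\infty$. Hence $H_P-\ps{\xi}{\cdot}$ attains its minimum whenever $\|\xi\|<1$, and the minimisers of $H_P$ are the medians of $P$. If $H_P$ is affine on a non-degenerate segment, then so is $\|\cdot-z\|$ for $P$-almost every $z$. In that case $P$ is carried by the line through the segment and gives no mass to its interior.

Let $G_P$ be the geometric cdf of $P$ regarded as a measure on $\Hh$. It equals $F_P$ on $\HH$ and $\nabla H_P$ off $\HH$. For any $X$ and any unit vector $\xi$, dominated convergence gives the one-sided derivative and limit
\begin{equation}\label{eq:Directional}
H_P'(X;\xi)=\ps{G_P(X)}{\xi}+P\{X\},\qquad
\lim_{\ve\downarrow0}G_P(X+\ve\xi)=G_P(X)+P\{X\}\,\xi.
\end{equation}
It follows that
\begin{equation}\label{eq:Minimiser}
X\text{ minimises }H_P-\ps{\xi}{\cdot}\quad\Longleftrightarrow\quad\|G_P(X)-\xi\|\leq P\{X\},\qquad \xi\in\Hh.
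\end{equation}
We also have $\nabla H_P(x,t)\to e_0$ as $t\to\infty$.

\subsection*{The trace identity}
For $X\in\UU$, put $r=\|X-Z\|\geq t$ and $\theta=(X-Z)/r$. Define
$$
V_P=\E[r^{-1}],\qquad M_P=\E[r^{-1}\,\theta\otimes\theta],\qquad Y_P=\|\nabla H_P\|^2.
$$
Differentiating under the expectation gives
\begin{equation}\label{eq:Trace}
\nabla H_P=\E[\theta],\qquad \partial_tH_P=tV_P>0,\qquad \nabla^2H_P=V_PI-M_P,\qquad \tr M_P=V_P.
\end{equation}
In finite dimension $d$, this says that $\Delta H_P=(d/t)\,\partial_tH_P$.

The maps $\nabla H_P$, $V_P$ and $M_P$ are real-analytic on $\UU$, the last one with values in the trace class. Indeed, for $\xi$ in the complexification of $\Hh$ with $\|\xi\|\leq t/3$, the bilinear extension of $\|X+\xi-Z\|^2$ equals $r^2(1+\zeta)$ with $|\zeta|\leq7/9$. So all integrands extend holomorphically, with bounds independent of $Z$. As $\UU$ is convex, an analytic identity that holds on a non-empty open subset of $\UU$ holds on $\UU$.

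\section{Proofs for Section \ref{sec:Reconstruction}}

\begin{proof}[Proof of Theorem \ref{TheorReconstruction}]
Take independent random elements as follows: $\vartheta$ uniform on the unit sphere of $E$, $g$ standard normal on $\R$, $g_E$ standard normal on $E$, and $\chi_d$, $\chi_{d+1}$ chi-distributed with $d$ and $d+1$ degrees of freedom. We may take $T=g_E/\chi_{d+1}$. Then, given $\vartheta$, the variable $\ps{T}{\vartheta}$ is distributed as $g/\chi_{d+1}$.

The vector $\chi_d\vartheta$ is standard normal on $E$, and the size-biased law of $\chi_d$ is that of $\chi_{d+1}$. Hence, for $y\in E$,
\begin{align*}
\sqrt{2/\pi}\,\sqrt{\|y\|^2+1}
&=\E\big|\chi_d\ps{y}{\vartheta}-g\big|
=\E[\chi_d]\ \E\big|\ps{y}{\vartheta}-g/\chi_{d+1}\big|\\
&=\E\big|\ps{y-T}{\chi_d\vartheta}\big|
=\sqrt{2/\pi}\ \E\|y-T\|.
\end{align*}
In particular $\E\|T\|=1$. By scaling and Pythagoras' theorem,
$$
\|x-z\|=\E\,\Big\|x-\pi_Ez-\|z-\pi_Ez\|\,T\Big\|,\qquad\forall\ x\in E,\ z\in\HH.
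$$
Let $R=\|Z-\pi_EZ\|$, and let $P'$ be the law of $Z'=\pi_EZ+RT$. Subtract from the last identity its value at $x=0$ and integrate in $z$. This gives $h_P=h_{P'}$ on $E$. By \eqref{eq:Directional}, $\ps{F_P(x)}{\xi}$ is the odd part in $\xi$ of the directional derivative of $h_P$. So $\pi_EF_P=F_{P'}$ on $E$, and \eqref{eq:Konen} yields $P_E=P'$.

Since $\|Z'-Z\|\leq R(1+\|T\|)$, Jensen's inequality given $Z$ shows that
$$
\WW(P_E,P)\leq\E[\min(1,2R)]\leq2\,\E[\min(1,R)].
$$
Every point of $E$ is at distance at least $R$ from $Z$, so $\WW(Q,P)\geq\E[\min(1,R)]$ for every $Q$ on $E$. Finally, $R\to0$ pointwise when $E=E_d$ and $d\to\infty$, which gives \eqref{eq:Limit}.
\end{proof}

Letting $t\downarrow0$ in \eqref{eq:Directional} and using Theorem \ref{TheorReconstruction}, we obtain
\begin{equation}\label{eq:Unique}
\nabla H_P=\nabla H_Q\ \text{ on }\UU\quad\Longrightarrow\quad F_P=F_Q\quad\Longrightarrow\quad P=Q.
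\end{equation}

\section{Proofs for Section \ref{sec:Local}}

Define $J_n:\Hh\to\HH$ by $J_n(x,t)=x+te_n$. To a ball $B$ with centre $x_0$ and radius $\rho$, associate the open set
$$
O_B=\{(x,t)\in\UU:\|x-x_0\|+t<\rho\}.
$$
Every $J_n$ maps $O_B$ into $B$.

\begin{Lem}\label{LemLift}
If $X_n\to X\in\UU$, then $\|F_P(J_nX_n)-J_n\nabla H_P(X)\|\to0$. Consequently, for all $P$ and $Q$,
$$
\ps{F_P(J_nX_n)}{F_Q(J_nX_n)}\to\ps{\nabla H_P(X)}{\nabla H_Q(X)}.
$$
\end{Lem}

\begin{proof}
We have $\|J_n\|\leq\sqrt2$. Since $e_n\to0$ weakly, $\ps{J_n\xi}{J_n\xi'}\to\ps{\xi}{\xi'}$ for all $\xi,\xi'\in\Hh$. For $z\in\HH$, the vector $J_nX_n-z=J_n(X_n-z)$ therefore has norm tending to $\|X-z\|>0$, and
$$
\frac{J_nX_n-z}{\|J_nX_n-z\|}-J_n\frac{X-z}{\|X-z\|}\to0.
$$
Dominated convergence concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{TheorSurface} and Corollary \ref{CorolQuantile}}

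\begin{proof}[Proof of Theorem \ref{TheorSurface}]
Let $u=H_P-H_Q$, and for $k\geq1$ let
$$
\Sigma_k=\{X\in\UU:\nabla^ju(X)=0\text{ for }1\leq j\leq k\}.
$$
Choose a ball $B$ and a vector $v\in\HH$ such that $B$ and $B+v$ lie in different components of $\Om\setminus S$. Fix $X\in O_B$. The segment from $J_nX$ to $J_nX+v$ meets $S$ at some point $J_n(X+\lambda_nv)$. Along a subsequence, $\lambda_n\to\lambda\in[0,1]$, and Lemma \ref{LemLift} gives $X+\lambda v\in\Sigma_1$. Thus
\begin{equation}\label{eq:Shadow}
O_B\subset\Sigma_1+\R v.
\end{equation}

Assume that $P\neq Q$. By \eqref{eq:Unique} and analyticity, $\bigcap_k\Sigma_k=\emptyset$. Fix $X\in\Sigma_k\setminus\Sigma_{k+1}$. We claim that the gradients at $X$ of the functions $\partial_{\xi_1}\cdots\partial_{\xi_k}u$ span a space of dimension at least two.

If not, the symmetric form $\nabla^{k+1}u(X)$ equals $c\,\eta^{\otimes(k+1)}$ for a unit vector $\eta$ and some $c\neq0$. By \eqref{eq:Trace},
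$$
M_P-M_Q=t^{-1}(\partial_tu)\,I-\nabla^2u\qquad\text{and}\qquad\tr(M_P-M_Q)=t^{-1}\partial_tu.
$$
Apply $\partial_\eta^{k-1}$ at $X$. Since $X\in\Sigma_k$, the first identity gives $\partial_\eta^{k-1}(M_P-M_Q)=-c\,\eta\otimes\eta$. The second shows that this operator has trace zero. So $c=0$, a contradiction, and the claim follows.

Two derivatives of $u$ of order $k$ thus have independent gradients at $X$, and both vanish on $\Sigma_k$. Near $X$, the set $\Sigma_k$ therefore lies in a smooth submanifold of codimension two. By separability, $\Sigma_1=\bigcup_k(\Sigma_k\setminus\Sigma_{k+1})$ is covered by countably many such submanifolds $\mathcal N_j$. The map $(X,\lambda)\mapsto X+\lambda v$ from $\mathcal N_j\times\R$ to $\Hh$ is Fredholm of index $-1$. By the Sard--Smale theorem, $\Sigma_1+\R v$ is meagre. This contradicts \eqref{eq:Shadow} and Baire's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorolQuantile}]
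As $P$ has no atoms, $\|F_P\|$ is continuous. It vanishes at a median and tends to $1$ along any ray. So $S=\{\|F_P\|=\beta\}$ is closed and disconnects a large ball. By \eqref{eq:Minimiser}, each $x\in S$ is a quantile of $P$ of order $\beta$ in direction $F_P(x)/\beta$. It is then such a quantile for $Q$, which means that $F_Q(x)=F_P(x)$. Theorem \ref{TheorSurface} applies.
\end{proof}

\subsection{Proof of Theorem \ref{TheorSign}}

\begin{Lem}\label{LemParallel}
If $\nabla H_P$ and $\nabla H_Q$ are parallel on a non-empty open subset of $\UU$, then $P=Q$.
\end{Lem}

\begin{proof}
On a ball in this subset, $\nabla H_Q=\lambda\nabla H_P$ with $\lambda=V_Q/V_P$. Differentiating and using \eqref{eq:Trace} gives
$$
\nabla H_P\otimes\nabla\lambda=\nabla^2H_Q-\lambda\nabla^2H_P=\lambda M_P-M_Q.
$$
The left-hand side has rank at most one. The right-hand side is symmetric with trace zero. So both vanish, and $\nabla\lambda=0$ because $\nabla H_P\neq0$. By analyticity, $\nabla H_Q=\lambda\nabla H_P$ on $\UU$ with $\lambda$ constant. Letting $t\to\infty$ gives $\lambda=1$, and \eqref{eq:Unique} applies.
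\end{proof}

\begin{proof}[Proof of Theorem \ref{TheorSign}]
On $\Om$ we have $\ps{F_P}{F_Q}^2=\|F_P\|^2\|F_Q\|^2$. By Lemma \ref{LemLift}, $\nabla H_P$ and $\nabla H_Q$ satisfy the same identity on $O_\Om$, so they are parallel there. Apply Lemma \ref{LemParallel}.
\end{proof}

\subsection{Proof of Theorem \ref{TheorDepth}}

\begin{Prop}\label{PropEikonal}
If $Y_P=Y_Q$ on $\UU$, then either $P=Q$, or \eqref{eq:Swap} holds for some $p\in[0,1]$ and $a,b\in\HH$.
\end{Prop}

\begin{proof}
Put $u=H_P-H_Q$ and $w=H_P+H_Q$. Let $\mathcal A\subset\HH$ be the set of minimisers of $w$, which is non-empty, closed, bounded and convex.

\emph{Step 1: a dichotomy.} Fix $X\in\Hh$, and write $v=G_P(X)$, $v'=G_Q(X)$, $p=P\{X\}$ and $q=Q\{X\}$. By symmetry in $t$, $\|G_P\|=\|G_Q\|$ off $\HH$. By \eqref{eq:Directional}, $\|v+p\xi\|=\|v'+q\xi\|$ for all unit vectors $\xi\notin\HH$, hence for all unit vectors. Therefore $pv=qv'$ and $\|v\|^2+p^2=\|v'\|^2+q^2$. So one of the following holds:
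$$
\text{(A)}\quad p=q\ \text{ and }\ \|v\|=\|v'\|;\qquad\qquad\text{(B)}\quad p=\|v'\|\ \text{ and }\ q=\|v\|.
$$
In case (B), $\|v+v'\|\leq p+q$, so $X\in\mathcal A$ by \eqref{eq:Minimiser} applied to $(P+Q)/2$.

\emph{Step 2: a maximum principle.} Fix $\ve\in(0,1)$. The function $f=u-\ve w$ is Lipschitz and tends to $-\infty$ at infinity. We claim that
\begin{equation}\label{eq:MaxPrinciple}
\sup f\leq\sup_{\mathcal A}u-\ve\min w.
\end{equation}
Let $(X_n)$ be given by Ekeland's principle. This sequence is bounded. If (B) holds at infinitely many $X_n$, then \eqref{eq:MaxPrinciple} is immediate. Otherwise (A) holds at $X_n$ for large $n$. The inequality $f'(X_n;\xi)\leq1/n$ for all unit $\xi$ then gives, with the notation of Step 1 at $X_n$,
$$
2\ve\,(\|v\|-p)\leq\|(1-\ve)v-(1+\ve)v'\|-2\ve p\leq1/n.
$$
So all directional derivatives of $H_P$ and $H_Q$ at $X_n$ along unit vectors are at least $-1/(2\ve n)$. By convexity and boundedness of $(X_n)$, we get $H_P(X_n)\to\min H_P$ and $H_Q(X_n)\to\min H_Q$. Hence $\min w=\min H_P+\min H_Q$, and every point of $\mathcal A$ minimises both functions. Thus $f(X_n)$ tends to the value of $f$ at any point of $\mathcal A$, which proves \eqref{eq:MaxPrinciple}.

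Let $\ve\downarrow0$ in \eqref{eq:MaxPrinciple}, and then exchange $P$ and $Q$. We obtain $\inf_{\mathcal A}u\leq u\leq\sup_{\mathcal A}u$ on $\Hh$. If $u$ is constant on $\mathcal A$, it is constant everywhere, and $P=Q$ by \eqref{eq:Unique}.

\emph{Step 3: the exceptional case.} Assume that $P\neq Q$, so that $\mathcal A$ is not a single point. Then $P+Q$ is carried by a line, $\mathcal A$ is a segment $[a,b]$ of this line, and $P+Q$ gives no mass to $(a,b)$. Identify the line with $\R$. At its points that are not atoms of $P+Q$, we have $G_P(x)=2P(-\infty,x]-1$, and likewise for $Q$. At such points $|G_P|=|G_Q|$ by Step 1, and $G_P+G_Q\neq0$ outside $[a,b]$. Hence $G_P=G_Q$ at those outside $[a,b]$. It follows that $P-Q=c\,(\delta_a-\delta_b)$ with $c\neq0$.

For $X\in\UU$, let $\theta_z=(X-z)/\|X-z\|$. Then
$$
0=Y_P-Y_Q=\ps{\nabla u}{\nabla w}=c\,\ps{\theta_a-\theta_b}{\nabla w}.
$$
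The vector $\nabla w$ lies in the plane spanned by the independent unit vectors $\theta_a$ and $\theta_b$. So it is parallel to $\theta_a+\theta_b$. Lemma \ref{LemParallel}, applied to $(P+Q)/2$ and $(\delta_a+\delta_b)/2$, gives $P+Q=\delta_a+\delta_b$. This is \eqref{eq:Swap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheorDepth}]
Sufficiency follows from \eqref{eq:TwoPoint}. Conversely, assume that $D_P=D_Q$ on $\Om$ and $P\neq Q$. By Lemma \ref{LemLift}, $Y_P=Y_Q$ on $O_\Om$, hence on $\UU$. Proposition \ref{PropEikonal} gives \eqref{eq:Swap}, with $a\neq b$ and $p\neq1/2$. Then $D_P(a)=p\neq1-p=D_Q(a)$, so $a\notin\Om$. Similarly $b\notin\Om$.
\end{proof}

\section{Proofs for Section \ref{sec:Depth}}

The proof of Theorem \ref{TheorOrder} requires three lemmas. On $\UU$, define
$$
\mu_P=\frac{M_P}{V_P},\qquad \nu_P=\frac{\nabla H_P}{tV_P},\qquad \omega_P=\ps{(I-\mu_P)\nu_P}{e_0},\qquad \mathcal D_P=t\,\partial_{\nu_P}.
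$$
We drop the index when only one measure is involved. By \eqref{eq:Trace}, $\mu$ is a non-negative operator of trace one, and $\ps{\nu}{e_0}=1$. If $P$ is not a Dirac mass, then $\mu$ has rank at least two, so $\|\mu\|<1$. In that case $\nabla^2H=V(I-\mu)$ is positive definite and invertible, and
\begin{equation}\label{eq:GradY}
\nabla Y=2tV^2(I-\mu)\nu\neq0,\qquad \partial_tY=2tV^2\omega.
\end{equation}

\begin{Lem}\label{LemPhi}
Under the assumptions of Theorem \ref{TheorOrder}, $Y_Q=\Phi(Y_P)$ on $\UU$ for a smooth function $\Phi$ on $(0,1)$ with $\Phi'>0$. Moreover, $P$ and $Q$ have the same median.
\end{Lem}

\begin{proof}
By Lemma \ref{LemLift} and \eqref{eq:Order}, $Y_P(X)<Y_P(X')$ implies $Y_Q(X)\leq Y_Q(X')$ for $X,X'\in O_\Om$. So $\partial_\xi Y_P>0$ implies $\partial_\xi Y_Q\geq0$ on $O_\Om$. Since $\nabla Y_P\neq0$, the two gradients are parallel on $O_\Om$. By analyticity they are parallel on $\UU$.

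We next show that the level sets of $Y_P$ are connected. The Hessian being positive definite and invertible, $\nabla H_P$ is a diffeomorphism from $\UU$ onto an open set $\mathcal O$. Let $\|\xi\|<1$ and $\ps{\xi}{e_0}>0$. By \eqref{eq:Minimiser}, a minimiser of $H_P-\ps{\xi}{\cdot}$ is either an atom of $P$ or a point of $\UU$, and in the second case it is the only minimiser. Therefore
$$
\mathcal O=\big\{\xi:\ \|\xi\|<1,\ \ps{\xi}{e_0}>0,\ \|\xi-F_P(a)\|>P\{a\}\text{ for every atom }a\text{ of }P\big\}.
$$
The median of $P$ is not an atom, so $\|F_P(a)\|>P\{a\}$ for every atom $a$. Thus $\beta e_0\in\mathcal O$ for all $\beta\in(0,1)$. Now let $\xi=(\xi',s)\in\mathcal O$. For $\lambda\in[0,1]$, put $\xi_\lambda=(\lambda\xi',s_\lambda)$, where $s_\lambda>0$ is chosen so that $\|\xi_\lambda\|=\|\xi\|$. The quantity $\|\xi_\lambda-F_P(a)\|^2$ is affine in $\lambda$ and exceeds $P\{a\}^2$ at both endpoints. So this smooth path joins $\xi$ to $\|\xi\|e_0$ inside $\mathcal O$.

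Its preimage under $\nabla H_P$ lies in a level set of $Y_P$, so $Y_Q$ is constant along it. Hence $Y_Q=\Phi(Y_P)$ with $\Phi(y)=Y_Q\big((\nabla H_P)^{-1}(\sqrt y\,e_0)\big)$. By \eqref{eq:GradY}, $\Phi'$ does not vanish. We have $\Phi<1$, and letting $t\to\infty$ shows that $\Phi(1-)=1$. So $\Phi'>0$.

Let $m_P$ and $m_Q$ be the medians. By \eqref{eq:Directional} and \eqref{eq:Minimiser}, $Y_P(m_P,t)$ and $Y_Q(m_Q,t)$ tend to $0$ as $t\downarrow0$. Thus $\Phi(0+)=\inf Y_Q=0$, and so $Y_Q(m_P,t)\to0$. By \eqref{eq:Directional}, $F_Q(m_P)=0$. Hence $m_P=m_Q$.
\end{proof}

\begin{Lem}\label{LemRiccati}
Assume that $P$ is not a Dirac mass. Where $\omega\neq0$, put $N=\nabla Y/\partial_tY$ and $\KK=I-t\,\nabla^2Y/\partial_tY$. Then $\KK$ is of trace class, and
\begin{gather}
\omega=\ps{(I-\mu)^{-1}N}{e_0}^{-1},\qquad \nu=\omega\,(I-\mu)^{-1}N,\label{eq:Algebraic}\\
\mathcal D\mu=\omega\KK-(1+\omega)\mu+\mu^2,\qquad \tr\KK=1+\frac{1-\tr\mu^2}{\omega}.\label{eq:Riccati}
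\end{gather}
\end{Lem}

\begin{proof}
By \eqref{eq:GradY}, $\omega N=(I-\mu)\nu$. Together with $\ps{\nu}{e_0}=1$, this gives \eqref{eq:Algebraic}. Since $V=\partial_tH/t$, we have $\mathcal DV=\ps{\nabla^2H\,\nu}{e_0}-V=(\omega-1)V$. The derivative in the direction $\nabla H$ is $V\mathcal D$. Hence
$$
\tfrac12\nabla^2Y=(\nabla^2H)^2+V\mathcal D(\nabla^2H)=V^2\big[(I-\mu)^2+(\omega-1)(I-\mu)-\mathcal D\mu\big].
$$
The bracket equals $\omega I-(1+\omega)\mu+\mu^2-\mathcal D\mu$. Dividing by $V^2\omega=\partial_tY/(2t)$ gives the first identity in \eqref{eq:Riccati}. The second follows from $\tr\mu=1$ and $\tr\mathcal D\mu=0$.
\end{proof}

\begin{Lem}\label{LemMedian}
Let $P$ be regular at its median, and assume that this median is $0$. Put
$$
V_0=\E[\|Z\|^{-1}],\qquad \mu_0=V_0^{-1}\,\E[\|Z\|^{-3}Z\otimes Z].
$$
Then $\mu_0\geq0$, $\tr\mu_0=1$, $\|\mu_0\|<1$ and $\mu_0e_0=0$.
\begin{enumerate}
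\item[(i)] As $t+\|x\|/t\to0$, we have $V\to V_0$, $\nu\to e_0$, $\omega\to1$ and $N\to e_0$. In trace norm, $\mu\to\mu_0$, $\KK\to I-(I-\mu_0)^2$, and $t\,\partial_\xi\mu\to0$ uniformly in $\|\xi\|\leq1$.
\item[(ii)] For every $\eta>0$ there is $t_1\in(0,\eta]$ with the following property. For all $t_0\in(0,t_1)$, the solution of $dX/d\tau=t\,\nu(X)$ with $X(\log t_0)=(0,t_0)$ exists on $[\log t_0,\log t_1]$, and satisfies $t=e^\tau$ and $\|x\|\leq\eta t$ there.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\|\mu_0\|<1$ because $P$ is not carried by a line. The other properties of $\mu_0$ are clear.

(i) In the cone $\|x\|\leq t$ we have $\|Z\|+t\leq\|x-Z\|+2t\leq\sqrt5\,r$. So $t/r^2\leq1/r\leq\sqrt5/\|Z\|$, which is integrable. By dominated convergence, as $X\to0$ in this cone,
$$
V\to V_0,\qquad \|\mu-\mu_0\|_1\to0,\qquad t\,\E[r^{-2}]\to0.
$$
Direct differentiation gives $|\partial_\xi V|\leq\|\xi\|\,\E[r^{-2}]$ and $\|\partial_\xi M\|_1\leq5\|\xi\|\,\E[r^{-2}]$. Hence $t\,\partial_\xi\mu\to0$. Since $P\{0\}=0$ and $F_P(0)=0$, integrating the Hessian along the segment $(0,X]$ gives $\nabla H(X)=V_0(I-\mu_0)X+o(t)$. So $\nu\to e_0$ when, in addition, $\|x\|/t\to0$. The remaining limits follow from the definition of $\omega$, \eqref{eq:GradY} and \eqref{eq:Riccati}.

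(ii) Decreasing $\eta$, we may assume that $\eta\leq1$, and that $V\geq V_0/2$ and $\|\nu\|\leq2$ when $t\leq\eta$ and $\|x\|\leq\eta t$. The vector field is smooth and bounded on this set, and $dt/d\tau=t$. It therefore suffices to show that $\|x\|<\eta t$ persists up to $t=t_1$. Put $\xi=x/t$. Since $\nabla_xH=Vx-\E[Z/r]$,
$$
\frac12\frac{d\|\xi\|^2}{d\tau}=-\frac{\E[\ps{x}{Z}/r]}{t^2V}.
$$
Let $r_0^2=\|X\|^2+\|Z\|^2$. As $r^2=r_0^2-2\ps{x}{Z}$, we have $\ps{x}{Z}/r\geq\ps{x}{Z}/r_0$. Using $\E[Z/\|Z\|]=0$ and $\|X\|^2\leq2t^2$, we also have
$$
\big\|\E[Z/r_0]\big\|\leq\E\big[1-\|Z\|/r_0\big]\leq\E\big[\min(1,t^2/\|Z\|^2)\big].
$$
As $\xi=0$ initially, it follows that
$$
\|\xi\|\leq\frac{2}{V_0}\int_0^{t_1}\E\big[\min(s^{-2},\|Z\|^{-2})\big]\,ds.
$$
The integral over $(0,\infty)$ equals $2V_0<\infty$. So the right-hand side is smaller than $\eta$ for small $t_1$, independently of $t_0$.
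\end{proof}

\begin{proof}[Proof of Theorem \ref{TheorOrder}]
Let $\Phi$ be as in Lemma \ref{LemPhi}. After a translation, the common median is $0$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to the limit $t+\|x\|/t\to0$, and to the trace norm for operators. In this regime $\omega_P$ and $\omega_Q$ are close to $1$, so Lemma \ref{LemRiccati} applies to both measures.

\emph{Step 1: the limits at the median agree.} The chain rule applied to $Y_Q=\Phi(Y_P)$ gives
\begin{equation}\label{eq:RankOne}
N_Q=N_P=:N,\qquad \KK_Q=\KK_P-b\,N\otimes N,\qquad b=t\,\partial_tY_P\,\frac{\Phi''(Y_P)}{\Phi'(Y_P)}.
\end{equation}
Let $\mu_0$ and $\mu_0'$ be the limits of $\mu_P$ and $\mu_Q$. By Lemma \ref{LemMedian}(i), the operator $(I-\mu_0)^2-(I-\mu_0')^2$ is a multiple of $e_0\otimes e_0$. It annihilates $e_0$, so it is zero. By uniqueness of positive square roots, $\mu_0=\mu_0'$. Put
$$
A=I-\mu_0,\qquad \kappa=\tfrac12(1-\|\mu_0\|)>0.
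$$
Then $Ae_0=e_0$ and $A\geq2\kappa I$.

\emph{Step 2: an equation for the difference.} Let $\delta=\mu_Q-\mu_P$, so that $\tr\delta=0$, and let $z=-\ps{\delta e_0}{e_0}$. By \eqref{eq:Algebraic}, the pairs $(\omega_P,\nu_P)$ and $(\omega_Q,\nu_Q)$ are the values of one smooth function at $(\mu_P,N)$ and $(\mu_Q,N)$. Both arguments tend to $(\mu_0,e_0)$. Hence
\begin{equation}\label{eq:Differences}
\nu_Q-\nu_P=O(\|\delta\|_1),\qquad \omega_Q-\omega_P=z+o(\|\delta\|_1).
\end{equation}
Taking traces in \eqref{eq:RankOne} and using the second identity in \eqref{eq:Riccati} gives $b=O(\|\delta\|_1)$. By Lemma \ref{LemMedian}(i) and \eqref{eq:Differences},
$$
\mathcal D_P\mu_Q-\mathcal D_Q\mu_Q=t\,\partial_{\nu_P-\nu_Q}\mu_Q=o(\|\delta\|_1).
$$
Subtracting the two Riccati equations \eqref{eq:Riccati}, we obtain
\begin{align*}
\mathcal D_P\delta
&=(\omega_Q-\omega_P)(\KK_P-\mu_P)-\omega_Qb\,N\otimes N-(1+\omega_Q)\delta+\mu_Q\delta+\delta\mu_P+o(\|\delta\|_1)\\
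&=z\,\mu_0A-b\,e_0\otimes e_0-A\delta-\delta A+o(\|\delta\|_1).
\end{align*}

To remove $b$, apply the linear map $B\mapsto B-\ps{Be_0}{e_0}\,e_0\otimes e_0$. This map annihilates $e_0\otimes e_0$, fixes $\mu_0A$, and commutes with $B\mapsto AB+BA$. It sends $\delta$ to $\sigma=\delta+z\,e_0\otimes e_0$. We have $\tr\sigma=z$, $\|\delta\|_1\leq2\|\sigma\|_1$ and $\|\sigma\|_1\leq4$. Therefore
\begin{equation}\label{eq:Sigma}
\mathcal D_P\sigma=(\tr\sigma)\,\mu_0A-A\sigma-\sigma A+\mathcal E,\qquad \mathcal E=o(\|\sigma\|_1).
\end{equation}
Moreover, by \eqref{eq:GradY}, \eqref{eq:Differences} and $Y=t^2V^2\|\nu\|^2$, the function $\Theta(y)=y\,\Phi'(y)/\Phi(y)$ satisfies
$$
\Theta(Y_P)=\frac{Y_P\,\partial_tY_Q}{Y_Q\,\partial_tY_P}=\frac{\omega_Q\|\nu_P\|^2}{\omega_P\|\nu_Q\|^2}=1+O(\|\sigma\|_1).
$$
Let $V_0$ be the limit of $V_P$. We can now fix $\eta>0$ and $C$ such that, whenever $t\leq\eta$ and $\|x\|\leq\eta t$,
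\begin{equation}\label{eq:Cone}
\|\mathcal E\|_1\leq\frac\kappa2\|\sigma\|_1,\qquad
|\Theta(Y_P)-1|\leq C\|\sigma\|_1,\qquad
\tfrac12V_0^2t^2\leq Y_P\leq2V_0^2t^2.
\end{equation}

\emph{Step 3: contraction.} Take $t_1$ from Lemma \ref{LemMedian}(ii) for $P$ and this $\eta$. Fix $t_0<t_1$, put $\tau_0=\log t_0$, and consider the corresponding trajectory. Along it, $\mathcal D_P=d/d\tau$ and \eqref{eq:Cone} holds. Let $m_i$ be the eigenvalues of $\mu_0$. The operator $e^{-sA}\mu_0Ae^{-sA}$ is non-negative, so its trace norm is
$$
k(s)=\sum_im_i(1-m_i)\,e^{-2(1-m_i)s}.
$$
Duhamel's formula for \eqref{eq:Sigma} and the bound $|\tr\sigma|\leq\|\sigma\|_1$ give
$$
\|\sigma(\tau)\|_1\leq4e^{-4\kappa(\tau-\tau_0)}+\int_{\tau_0}^\tau\Big(k(\tau-s)+\frac\kappa2e^{-4\kappa(\tau-s)}\Big)\|\sigma(s)\|_1\,ds.
$$
Since $\kappa\leq(1-m_i)/2$ and $\sum_im_i=1$,
$$
\int_0^\infty e^{\kappa s}\Big(k(s)+\frac\kappa2e^{-4\kappa s}\Big)ds
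=\sum_i\frac{m_i(1-m_i)}{2(1-m_i)-\kappa}+\frac16\leq\frac23+\frac16=\frac56.
$$
So the finite number $s^*=\sup_{\tau_0\leq\tau\leq\log t_1}e^{\kappa(\tau-\tau_0)}\|\sigma(\tau)\|_1$ satisfies $s^*\leq4+\frac56s^*$. Along the trajectory we thus have
$$
\|\sigma\|_1\leq24\,(t_0/t)^\kappa.
$$

\emph{Step 4: conclusion.} Fix $0<y<V_0^2t_1^2/2$. By \eqref{eq:Cone}, for all small $t_0$ the trajectory meets the level $Y_P=y$, at a point where $t^2\geq y/(2V_0^2)$. Hence
$$
|\Theta(y)-1|\leq24\,C\,\big(2V_0^2t_0^2/y\big)^{\kappa/2}.
$$
Letting $t_0\downarrow0$ gives $\Theta(y)=1$. So $\Phi(y)=cy$ for all small $y$ and some constant $c$. Then $Y_Q=cY_P$ on a non-empty open subset of $\UU$, hence on $\UU$. Letting $t\to\infty$ gives $c=1$. As $P$ is not carried by a line, Proposition \ref{PropEikonal} yields $P=Q$.

Finally, assume that the two collections of depth regions coincide. If $D_P(x)>D_P(x')$, some region contains $x$ but not $x'$, so $D_Q(x)>D_Q(x')$. Thus \eqref{eq:Order} holds.
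\end{proof}

\section{Proof for Section \ref{sec:Final}}

\begin{proof}[Proof of Proposition \ref{PropBanach}]
Let $(g_n)$ be independent standard normal variables, and put $g(x)=\sum_n\ps{x}{e_n}g_n$. Identify $\R^3$ with ${\rm span}(e_1,e_2,e_3)$. Let $\mathcal C\subset\R^3\setminus\{0\}$ be a non-empty open symmetric cone of standard Gaussian measure at most $2\ve^2/\pi$. Define
$$
\|x\|_*=\sqrt{\pi/2}\ \E\Big[|g(x)|\ \I[(g_1,g_2,g_3)\notin\mathcal C]\Big].
$$
The Cauchy--Schwarz inequality gives $(1-\ve)\|x\|\leq\|x\|_*\leq\|x\|$. For $x\neq0$ we have $g(x)\neq0$ almost surely, so this norm is G\^ateaux differentiable at $x$ by dominated convergence.

Let $f\neq0$ be a real even Schwartz function on $\R^3$ whose Fourier transform is supported in $\mathcal C$. Then $\int f=0$, so the positive and negative parts of $f$, divided by the same constant, are the densities of two distinct probability measures $P$ and $Q$ on $\R^3\subset\HH$. For $\gamma\in\R^3\setminus\mathcal C$, the image of $f(z)\,dz$ under $z\mapsto\ps{z}{\gamma}$ has zero Fourier transform, so it vanishes. By Fubini's theorem, $\int\|x-z\|_*\,f(z)\,dz=0$ for all $x\in\HH$. Differentiating in $x$ shows that $P$ and $Q$ have the same geometric cdf for $\|\cdot\|_*$.
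\end{proof}

\end{document}
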